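\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\vr{\varrho}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\ex{\mathrm{e}}
\DeclareMathOperator{\dive}{div}
\def\real{\mathbb{R}}
\def\nas{\nabla^{\rm sym}}
\def\io{\int_\Omega}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cC{\mathcal{C}}
\def\ts{\tilde s}
\def\tv{\tilde v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

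\begin{document}

\title{Finite time blow-up in unsaturated deformable\\ porous media flow with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the full model of Krej\v c\'\i, Rocca, and Sprekels for water in a viscoelastic porous solid, with inertia and shear stresses, and with the retention curves and permeabilities that are standard in soil physics. In two and three dimensions, and for every pore size index below $1/2$, we construct smooth initial data for which the capillary pressure, the velocity, and the temperature become infinite in finite time. The data are arbitrarily close in energy to an equilibrium, no forces act, the viscosity and the thermal coefficients are constant, and the strain remains small. A relative energy argument shows that these data admit no global weak solution with bounded pressure. The singularity is described by a self-similar solution in which inertia, viscosity, and capillarity are in balance. Its profile is found by a shooting argument.
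\end{abstract}

\section*{Introduction}

A thermodynamically consistent model for water that flows, freezes, and melts in the pores of a viscoelastic solid was derived by Krej\v c\'\i, Rocca, and Sprekels in \cite{krs}, on the basis of \cite{ak,dkr}. They obtained global solutions with bounded capillary pressure when inertia and shear stresses are dropped, and they left the solvability of the complete system as an open problem. Gavioli and Krej\v c\'\i\ \cite{gk} later restored the shear stresses and added hysteresis, still without inertia. Both papers require the permeability to stay above a positive constant.

A real soil does not have this property. In the laws of Brooks--Corey \cite{bc} and van Genuchten \cite{vg}, the permeability decays like a power of the suction. Such a degeneracy is responsible for the finite speed of moisture fronts, see \cite{dgkz}. Degenerate flow in deformable media has been treated with quasistatic mechanics, for example in \cite{ben,bpy}. The nondegeneracy conditions of \cite{bpy} are verified there for the van Genuchten law in ranges where the saturation stays away from its smallest value. In a rigid medium, the maximum principle keeps the saturation in such a range, and one might hope that viscosity does the same in a deformable one.

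We show that it does not. With the standard laws, \emph{smooth solutions of the complete system can blow up in finite time, and the existence theorem of \cite{krs} has no analogue}. If $\delta$ denotes the pore size index, then the suction grows like $(T-t)^{-1/(1+\delta)}$, and the velocity and the temperature become infinite with it. The singularity can be placed at any point of any smooth domain if $\delta<1/2$ in the plane or $\delta<1/5$ in space. For $\delta<1/2$ it can be placed on a circle in a solid of revolution. The interval $\delta<1/2$ contains the range $\delta<1/4$ of \cite{krs}, as well as the typical values for clays and loams \cite{rbs}. We also give an example of nonexistence in which the lower bound on the permeability is the only constitutive hypothesis of \cite{krs} that fails.

The mechanism is the following. In a dry region the water hardly moves, so a small dilation of the matrix lowers the saturation almost to its residual value. The suction then acts as a very stiff spring, and a converging wave of dilation can exhaust the saturation at its center.

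The closest results of this kind concern compressible fluids. Merle, Rapha\"el, Rodnianski, and Szeftel \cite{mrrs} constructed imploding solutions of the Navier--Stokes equations, see also \cite{bcg,clz}. There the profile solves the Euler equations and viscosity is a perturbation. Here viscosity enters the profile, and our main task is to solve a nonautonomous third order equation. For the passage from a profile to a solution we follow \cite{mrrs}: the linearization is dissipative up to a compact term, and finitely many unstable directions are removed by a topological argument that goes back to \cite{bk,mz}. For viscous solids, Winkler \cite{win} found temperature blow-up caused by viscosities and stiffnesses that grow superlinearly with temperature, in a system without an apparent energy law. In the present model these coefficients are constant and the energy is balanced.

The result has limits. We do not treat $\delta\ge1/2$, we do not claim that blow-up is generic, and we do not decide whether the solutions can be continued in a class with unbounded pressure. The phase does not change along the solutions that we construct. Nothing is asserted about permeabilities bounded from below.

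Section~\ref{mod} recalls the model, and Section~\ref{mat} contains the hypotheses and the main Theorem~\ref{t1}. The self-similar solution is constructed in Section~\ref{sel}, and its linearization is studied in Section~\ref{lin}. Section~\ref{est} is devoted to estimates that are uniform in the blow-up time, and Section~\ref{pro} completes the proofs.

\section{The model}\label{mod}

\subsection{Balance equations}

Let $\Omega\subset\real^N$, $N\in\{2,3\}$. The unknowns are the capillary pressure $p$, the displacement $u$, the liquid fraction $\chi\in[0,1]$, and the absolute temperature $\theta$. We write $\rho_\chi=\chi+\rho^*(1-\chi)$, where $\rho^*$ is the ratio of the densities of ice and water. In the absence of volume forces, the complete system of \cite[Section 2]{krs} is
\begin{align}
&\big(\rho_\chi(\vp(p)+\dive u)\big)_t=\frac1{\rho_L}\dive(\mu(p)\nabla p),\label{e1}\\
&\rho_Mu_{tt}=\dive(\bB\nas u_t+\bA\nas u)+\nabla\big(\rho_\chi(\lambda\dive u-p)-\beta\theta\big),\label{e2}\\
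&\gamma(\theta)\chi_t+\partial I(\chi)\ni\cG(p,\dive u,\theta),\label{e3}\\
&c_0\theta_t-\dive(\kappa\nabla\theta)=\bB\nas u_t:\nas u_t+\frac{\mu(p)}{\rho_L}|\nabla p|^2\notag\\
&\hspace{45mm}+\gamma(\theta)\chi_t^2-\frac L{\theta_c}\theta\chi_t-\beta\theta\dive u_t.\label{e4}
\end{align}
Here $\nas$ is the symmetric gradient, $I$ is the indicator function of $[0,1]$, and
\[
\cG(p,w,\theta)=(1-\rho^*)\Big(\Phi(p)+pw-\frac\lambda2w^2\Big)+L\Big(\frac\theta{\theta_c}-1\Big),\qquad\Phi(p)=\int_0^p\vp .
\]
The capillary energy is $V(p)=p\vp(p)-\Phi(p)$. The boundary and initial conditions are
\begin{gather}
u=0,\quad\mu(p)\partial_{\mathbf n}p=\omega_1(x)(p^*-p),\quad\kappa\,\partial_{\mathbf n}\theta=\omega_2(x)(\theta^*-\theta)\quad\text{on }\partial\Omega,\label{e5}\\
(p,u,u_t,\chi,\theta)|_{t=0}=(p^0,u^0,v^0,\chi^0,\theta^0).\label{e6}
\end{gather}

\subsection{Retention curve and permeability}\label{laws}

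Let $\vp^\flat>0$ be the residual water content, and put
\begin{equation}\label{al}
\alpha=\frac\delta{1+\delta}\,.
\end{equation}
Below a negative entry pressure, the Brooks--Corey law reads
\[
\vp(p)=\vp^\flat+c_1|p|^{-\delta},\qquad\mu(p)=c_2|p|^{-2-3\delta}.
\]
For $p<0$ and $\Sigma=(1+|p/p_1|^{1+\delta})^{-\alpha}$, the van Genuchten--Mualem law reads
\[
\vp(p)=\vp^\flat+c_1\Sigma,\qquad\mu(p)=c_2\Sigma^{1/2}\big(1-(1-\Sigma^{1/\alpha})^\alpha\big)^2.
\]
In the second case, $|p|^\delta\Sigma$ and $|p|^{2+5\delta/2}\mu$ are positive analytic functions of $|p|^{-1-\delta}$ near zero. Both laws therefore satisfy condition (iv) below.

\section{The mathematical problem}\label{mat}

\begin{hypothesis}\label{h1}\rm
The data have the following properties.
\begin{itemize}
\item[(i)] $\Omega$ is a bounded domain of class $C^\infty$, and $\omega_1,\omega_2\ge0$ are smooth.
\item[(ii)] $\bA,\bB$ are constant symmetric positive definite tensors, and $\bB$ is isotropic. The constants $\rho_L,\rho_M,c_0,\kappa,L,\theta_c$ are positive, $\rho^*\in(0,1)$, $\lambda\ge0$, and $\beta\in\real$. The function $\gamma$ is continuous, and $\gamma(\theta)\ge c_\gamma(1+\theta)$ with $c_\gamma>0$.
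\item[(iii)] $\vp:\real\to[\vp^\flat,1]$ is nondecreasing and locally Lipschitz, $\vp^\flat>0$, and $\mu:\real\to(0,\infty)$ is continuous. On some interval $(-\infty,p^\sharp)$ both functions are smooth and $\vp'>0$.
\item[(iv)] There are $\delta,\ve_0,c_1>0$ such that $\vp(p)=\vp^\flat+c_1|p|^{-\delta}(1+\vp_1(p))$ and, for every $j\ge0$ and $p\to-\infty$,
\[
\vp_1^{(j)}(p)=O(|p|^{-\ve_0-j}),\quad\mu(p)=O(|p|^{-1-\delta-\ve_0}),\quad\mu^{(j)}(p)=O(\mu(p)|p|^{-j}).
\]
\item[(v)] $p^*<p^\sharp$ and $\theta^*>0$ are constants with $\cG(p^*,0,\theta^*)<0$.
\end{itemize}
\end{hypothesis}

The inequality for $\cG$ in (v) holds whenever $p^*<0$ and $\theta^*\le\theta_c$. It makes $(p,u,\chi,\theta)=(p^*,0,0,\theta^*)$ an equilibrium.

A \emph{weak solution with bounded pressure} on $(0,T)$ is a quadruple with
\begin{gather*}
p\in L^\infty(\Omega\times(0,T)),\qquad p_t,\ \nabla p,\ \chi_t,\ \kappa\nabla\theta\in L^2(\Omega\times(0,T)),\\
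u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;W_0^{1,2}),\qquad\dive u\in L^\infty(0,T;L^4),\\
\theta\in C([0,T];L^1)\cap L^2(0,T;W^{1,2}),\qquad\operatorname{ess\,inf}\theta>0,
\end{gather*}
which satisfies \eqref{e3} and \eqref{e6} almost everywhere, and \eqref{e1}, \eqref{e2}, \eqref{e4}, \eqref{e5} in variational form. The test functions are taken from $W_0^{1,2}$ in \eqref{e2} and from $W^{1,2}\cap L^\infty$ otherwise. This class is modeled on the regularity obtained in \cite{krs}.

\begin{theorem}\label{t1}
Assume Hypothesis \ref{h1}, and let $\cC\subset\Omega$ be as in one of the following cases.
\begin{itemize}
\item[\rm(a)] $\cC$ is a point, and $\delta<1/2$ if $N=2$, $\delta<1/5$ if $N=3$.
\item[\rm(b)] $N=3$, $\delta<1/2$, $\bA$ is isotropic, $\cC$ is a circle, and $\Omega,\omega_1,\omega_2$ are invariant under the rotations about its axis.
\end{itemize}
Then for every $\eta>0$ there are $T>0$ and data $p^0,v^0\in C^\infty(\overline\Omega)$, $u^0=0$, $\chi^0=0$, $\theta^0=\theta^*$ with
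\[
(p^0,v^0)=(p^*,0)\ \text{ where }\operatorname{dist}(x,\cC)\ge\eta,\qquad\io\big(|v^0|^2+|V(p^0)-V(p^*)|\big)\dd x\le\eta,
\]
for which the following statements hold.
\begin{itemize}
\item[\rm(1)] Problem \eqref{e1}--\eqref{e6} has a solution of class $C^\infty(\overline\Omega\times[0,T))$ with $\chi\equiv0$, $\theta>0$, and $|\nabla u|\le\eta$.
\item[\rm(2)] There are $c,C>0$ such that, for $x$ near $\cC$ and $t$ near $T$,
\begin{gather*}
c\le-p(x,t)\big(T-t+\operatorname{dist}(x,\cC)^2\big)^{\frac1{1+\delta}}\le C,\\
\max_{\overline\Omega}|u_t(\cdot,t)|^2\ge c\,(T-t)^{-\frac{1-\delta}{1+\delta}},\qquad\min_\cC\theta(\cdot,t)\ge c\,(T-t)^{-\frac{1-\delta}{1+\delta}}.
\end{gather*}
\item[\rm(3)] There is no weak solution with bounded pressure on $(0,T)$.
\end{itemize}
\end{theorem}

In \cite{krs,gk} the heat conductivity grows with the temperature. The next example shows that such growth does not restore existence.

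\begin{corollary}\label{c1}
Let $N=3$ and assume Hypothesis \ref{h1}\,{\rm(i), (ii)} with $\lambda=\beta=0$, except that $\kappa=\kappa(\theta)$ may be any positive continuous function. Let $\vp$ have values in a compact subinterval of $(0,1)$, and let
\[
\vp'(p)=c_1(1+p^2)^{-\frac{1+\delta}2},\quad\mu(p)=\frac1{1+p^2},\quad0<\delta<\frac15,\quad p^*>0,\quad\theta^*\ge\theta_c .
\]
Then there are $T>0$ and smooth data with $\chi^0=1$, $u^0=0$, $\theta^0=\theta^*$, and $(p^0,v^0)=(p^*,0)$ near $\partial\Omega$, which admit no weak solution with bounded pressure on $(0,T)$.
\end{corollary}

We look for a solution with $\chi\equiv0$ and verify \eqref{e3} at the end. Put $s=\vp(p)-\vp^\flat$ and $v=u_t$. After a change of the units of length and time, we obtain the system
\begin{equation}\label{red}
\begin{aligned}
&s_t+\dive v=\dive(D(s)\nabla s),\qquad u_t=v,\\
&v_t=\cL v+\nabla f(s)+\dive(\bA_1\nas u)-\beta_1\nabla\theta,\\
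&\theta_t=\kappa_1\Delta\theta+Q(\nas v)+D_1(s)|\nabla s|^2-\beta_2\theta\dive v
\end{aligned}
\end{equation}
for $U=(u,s,v,\theta)$, with the boundary conditions inherited from \eqref{e5}. Here $\cL=\nu\Delta+(1-\nu)\nabla\dive$ with $0<\nu<1$, $\kappa_1>0$, and $Q$ is a positive definite quadratic form. Up to positive factors, $f=-p$, $D=\mu/\vp'$, and $D_1=D|f'|$. These functions are smooth on $(0,s^\sharp)$, where $s^\sharp=\vp(p^\sharp)-\vp^\flat$. The units are chosen so that $f(s)=s^{-1/\delta}(1+f_1(s))$, and (iv) gives, as $s\to0$,
\begin{equation}\label{sym}
f_1^{(j)}(s)=O(s^{\ve_0/\delta-j}),\qquad D(s)=O(s^{\ve_0/\delta}),\qquad D^{(j)}(s)=O(D(s)s^{-j}).
\end{equation}
We denote the equilibrium by $U^e=(0,s^e,0,\theta^*)$.

Until Subsection \ref{cir} we consider case (a) with $\cC=\{0\}$. We write
\[
n=\frac N2,\qquad\tau=T-t,\qquad\vr=(\tau+|x|^2)^{1/2},
\]
and $B_r$ is the ball of radius $r$ about the origin. By \eqref{al}, the condition on $\delta$ means that
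\begin{equation}\label{ran}
0<3\alpha<2-n .
\end{equation}

\section{Self-similar solution}\label{sel}

\begin{proposition}\label{p1}
Assume \eqref{ran}. There are real analytic functions $S>0$ and $K$ on $[0,\infty)$ such that
\[
s_*=\tau^\alpha S(z),\qquad v_*=\tfrac12\tau^{\alpha-1}K(z)\,x,\qquad z=\frac{|x|^2}{4\tau},
\]
solve the system
\begin{equation}\label{lim}
s_t+\dive v=0,\qquad v_t=\cL v+\nabla s^{-1/\delta}\qquad\text{in }\real^N\times(-\infty,T),
\end{equation}
and satisfy, for all $j\ge0$,
\begin{equation}\label{bou}
s_*\ge c\vr^{2\alpha},\qquad|\nabla^js_*|+\vr|\nabla^jv_*|\le C_j\vr^{2\alpha-j}.
\end{equation}
\end{proposition}

We shoot in $S_0=S(0)$. For large $S_0$ the profile grows exponentially, and for small $S_0$ it tends to zero. The delicate point is to exclude that the borderline solution oscillates forever.

\subsection{The profile equation}

Since $v_*$ is a gradient, $\cL v_*=\nabla\dive v_*$. With $H=\alpha S-zS'$ and $\Pi=S^{-1/\delta}$, the system \eqref{lim} becomes
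\begin{equation}\label{o1}
zK'+nK=H,\qquad zK'+(1-\alpha)K=(H+\Pi)'.
\end{equation}
Put $b_0=n-1+\alpha$, $b=b_0+\alpha$, and $b_1=(n+\alpha)b_0$. By \eqref{ran},
\begin{equation}\label{bb}
0<b<1-\alpha,\qquad b_1-(n-\alpha)b=-\alpha(1-\alpha-b)<0 .
\end{equation}
In terms of $Z=b_0K-\alpha S$ and $a=S^{-1/\alpha}/\delta$, the equations \eqref{o1} are equivalent to
\begin{equation}\label{o2}
zS''=(z-1+\alpha-a)S'+Z,\qquad(z^nZ)'=-z^{n-1}\big(\alpha(1-\alpha)S+bzS'\big).
\end{equation}
Regularity at $z=0$ requires $Z(0)=-\alpha(1-\alpha)S_0/n$ and $S'(0)=Z(0)/(1-\alpha+a(0))$. For $\mathbf y=(S,S',Z)$ the system has the form $z\mathbf y'=\mathbf F(z,\mathbf y)$ with $\mathbf F$ analytic and $\mathbf F(0,\mathbf y(0))=0$. The eigenvalues of $\partial_{\mathbf y}\mathbf F$ at this point are $0$, $-(1-\alpha+a(0))$, and $-n$. As none of them is a positive integer, the Briot--Bouquet theorem \cite[Chapter 4]{iksy} gives a unique analytic solution near $z=0$, depending analytically on $S_0>0$. It satisfies
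\begin{equation}\label{o3}
zS'=(z+\alpha)S+\Pi-J,\quad J'=S-Z,\quad Z+bS=b_1z^{-n}\int_0^zl^{n-1}S(l)\dd l>0,
\end{equation}
where the first identity defines $J$. Thus $|J'(z)|\le C\sup_{[0,z]}S$. Since $\Pi\le1$ where $S\ge1$, Gronwall's lemma bounds $S$ and $J$ on bounded intervals. Moreover, $S'>0$ where $\Pi>J$, so $S$ stays away from zero on such intervals. Hence the solution exists on $[0,\infty)$.

If $S'=Z=0$ at some $z>0$, then \eqref{o2} gives $S''=0$ and $S'''<0$ there. We conclude that
\begin{equation}\label{zer}
\text{at a zero of $S'$ that is preceded by $S'>0$, we have $Z<0$ and $S''<0$.}
\end{equation}
Likewise, if $S'\le0$ and $Z\le0$ at some point, then $S'<0$ immediately to its right.

\subsection{Explosive solutions}

We call $S_0$ \emph{explosive} if at some point
\begin{equation}\label{expl}
z>20,\qquad a<z/4,\qquad S'>S/2 .
\end{equation}
As $Z/S>-b>-1$, the quotient $R=S'/S$ satisfies
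\begin{equation}\label{ric}
R'>R\Big(1-R-\frac{1-\alpha+a}z\Big)-\frac1z .
\end{equation}
The right-hand side is positive if $R=1/2$, $z>20$, and $a\le z/4$. So \eqref{expl} persists for all larger $z$. The set of explosive values is open.

\begin{lemma}\label{l1}
Every sufficiently large $S_0$ is explosive.
\end{lemma}

\begin{proof}
Put $\epsilon=S_0^{-1/\alpha}$. Then $S_\epsilon=S/S_0$ solves \eqref{o3} with $S_\epsilon(0)=1$ and with $\Pi_\epsilon=\epsilon S_\epsilon^{-1/\delta}$ in place of $\Pi$. We first construct the limit. It is a solution $(S,\Pi,J,Z)$ of \eqref{o3} with $S\ge0$, $\Pi\ge0$, and $S\Pi=0$, and it consists of three pieces.

For $\epsilon=0$, the second equation in \eqref{o1} gives $K=-S'$, whence $zS''+(n-z)S'+\alpha S=0$. All Taylor coefficients of this entire function, except $S(0)=1$, are negative. It therefore has a zero $z_1$, and $\ell=-S'(z_1)>0$. At this point $J=z_1\ell$ and $Z=b_0\ell$.

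Beyond $z_1$ we take $S=0$ and $\Pi=J$. Then $J'=-Z=-b_0\ell(z_1/z)^n$. Since $b_0>n-1\ge0$, we have $\int_{z_1}^\infty b_0\ell(z_1/z)^n\dd z>z_1\ell$. So $J$ reaches zero at a finite point $z_2$.

Beyond $z_2$ we solve \eqref{o3} with $\Pi=0$. Then $H=J-zS$ satisfies
\[
H(z_2)=0,\qquad H'(z_2)=-Z(z_2)<0,\qquad(z^n\ex^{-z}H')'=(1-\alpha)z^{n-1}\ex^{-z}H .
\]
Hence $H<0$ and $H'\le-cz^{-n}\ex^z$. From $(z^{-\alpha}S)'=-z^{-1-\alpha}H$ we get $S>0$, and $S\ge\ex^{3z/4}$ for large $z$. In particular, $S'>S/2>0$ at some $z_3>\max\{20,z_2\}$.

On $[0,z_1/2]$ we have $S_\epsilon\to S$ by continuous dependence. On $[z_1/2,z_3]$, the argument following \eqref{o3} bounds $S_\epsilon$, $J_\epsilon$, and $\Pi_\epsilon$ uniformly. Consequently
\[
(\Pi_\epsilon-\Pi)(S_\epsilon-S)\le\Pi_\epsilon S_\epsilon=\epsilon^\delta\Pi_\epsilon^{1-\delta}\le C\epsilon^\delta .
\]
We multiply the difference of the first equations in \eqref{o3} by $S_\epsilon-S$. Gronwall's lemma shows that $S_\epsilon\to S$ and $J_\epsilon\to J$ uniformly on $[0,z_3]$. Then also $S_\epsilon'(z_3)\to S'(z_3)$ and $a(z_3)=\epsilon S_\epsilon(z_3)^{-1/\alpha}/\delta\to0$. Thus \eqref{expl} holds at $z_3$ for small $\epsilon$.
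\end{proof}

\subsection{Trapped solutions}

A dot denotes the derivative with respect to $\xi=\log z$. We put
\[
E=\frac{zS'}S,\qquad\sigma=(\delta z)^\alpha S,\qquad A=(\delta z)^\alpha(Z+bS)>0 .
\]
Then $a/z=\sigma^{-1/\alpha}$. The value $\sigma=1$ marks the place where the level sets of $z$ move with the speed of sound. By \eqref{o2},
\[
\dot\sigma=(E+\alpha)\sigma,\qquad\dot E=E(\alpha-E)+z\big((1-\sigma^{-1/\alpha})E+A/\sigma-b\big).
\]
We introduce
\[
g(\sigma)=b\,\frac{1-\sigma^{-1}}{1-\sigma^{-1/\alpha}},\qquad W=\sigma\big(E-g(\sigma)\big).
\]
The function $g$ is smooth on $(0,\infty)$, and $0<g<b$. A direct computation gives
\begin{equation}\label{o4}
\begin{aligned}
\dot\sigma&=W+\sigma(g+\alpha),\\
\dot W&=\big(z(1-\sigma^{-1/\alpha})+h_1(\sigma)\big)W+z(A-b)+h_0(\sigma),\\
\dot A&=b_1\sigma-(n-\alpha)A,
\end{aligned}
\end{equation}
where $h_1=2\alpha-g-\sigma g'$ and $h_0=\sigma g(\alpha-g)-\sigma^2g'\,(g+\alpha)$. The functions $h_1,h_0,h_0'$ are bounded on $(0,2]$, and $0<\sigma(g+\alpha)<2$ there. By \eqref{bb} we can fix $d\in(0,1/3)$ such that
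\begin{equation}\label{dec}
\dot A\le-d\qquad\text{if }\sigma\le1+3d\text{ and }A\ge b-d .
\end{equation}

Let $\psi\le0$ be a smooth function with $\psi=0$ on $(0,1+2d]$ and $\psi(1+3d)=-3$. Choose a constant $C_0>0$ larger than the supremum over $(0,1+3d]$ of
\[
h_1\psi+h_0-\psi'\,\big(\psi+\sigma(g+\alpha)\big),
\]
and put $z_0=C_0/d$. We call $S_0$ \emph{trapped} if at some $z\ge z_0$
\begin{equation}\label{trap}
\sigma<1+3d,\qquad W<\psi(\sigma),\qquad A<b-C_0/z .
\end{equation}
These inequalities persist for all larger $z$. Indeed, consider a first point where one of them becomes an equality. In the first case $\dot\sigma<-1$. In the second case $(1-\sigma^{-1/\alpha})W\le0$ and $z(A-b)\le-C_0$, so $W-\psi(\sigma)$ has a negative derivative. In the third case $A+C_0/z$ has a negative derivative by \eqref{dec}. Each case is contradictory.

The set of trapped values is open. It is disjoint from the explosive set, because $S\to0$ along a trapped solution.

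\begin{lemma}\label{l2}
Every sufficiently small $S_0$ is trapped.
\end{lemma}

\begin{proof}
We have $a(0)\to\infty$ as $S_0\to0$. As long as $z\le z_0$, $S'<0$, and $Z<0$, we have $a\ge a(0)$ and $-Z<bS_0$. The first equation in \eqref{o2} then gives $-S'\le bS_0/(a(0)-z_0)$. For small $S_0$ it follows that $\alpha(1-\alpha)S+bzS'>0$. Hence $Z$ cannot reach zero, and then neither can $S'$. At $z_0$ we thus have $W<0$, while $\sigma$ and $A$ are of order $S_0$. Since $b_1>0$, \eqref{dec} implies $b-d>0$, and \eqref{trap} holds.
\end{proof}

The next lemma allows us to count oscillations.

\begin{lemma}\label{l3}
There is $z_*\ge z_0$, independent of $S_0$, with the following property. Suppose that $S_0$ is not trapped and that $S'\le0$, $Z\le0$ at some $z_a\ge z_*$. Then $W$ has a first zero $z_c>z_a$, and $\dot W(z_c)>0$.
\end{lemma}

\begin{proof}
We have $W(z_a)<0$. Let $z_c\le\infty$ be the end of the maximal interval $[z_a,z_c)$ on which $W<0$. As $S_0$ is not trapped,
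\begin{equation}\label{nt}
A\ge b-C_0/z\ge b-d\quad\text{at all points of $[z_a,z_c)$ where }\sigma\le1+2d .
\end{equation}
Put $d_1=\alpha d^2/64$. We enlarge $z_*$ finitely many times below.

\emph{Step 1: $\sigma\le1+d_1$ at some point of $[z_a,z_c)$.} Define $\ell>0$ by $1-3\ell=(1+d_1)^{-1/\alpha}$, let $z_*\ge\ell^{-2}$, and put $y=S(z_a)-S$. We know that $y'>0$ just to the right of $z_a$. As long as $y'\ge0$, the second equation in \eqref{o2} gives $Z<by$. If also $\sigma\ge1+d_1$, the first equation gives $y''>2\ell y'-\ell^2y$, that is,
\[
(y'-\ell y)'>\ell(y'-\ell y).
\]
So $y'>\ell y>0$, and in particular $W<0$, for as long as $\sigma\ge1+d_1$. Since $y<S(z_a)$, this cannot last forever.

\emph{Step 2: from that point on, $\sigma<1+d$ up to $z_c$, and $z_c<\infty$.} Suppose that $\sigma$ moves from $1+d_1$ at $\xi_1$ to $1+d$ at $\xi_2\le\log z_c$, staying between these values. As $\dot\sigma\le2$, we have $\xi_2-\xi_1\ge d/4$. On $[\xi_1,\xi_1+d_1/2]$ we have $\sigma\le1+2d_1$, and \eqref{dec}, \eqref{nt} yield
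\[
0\le1-\sigma^{-1/\alpha}\le\frac{2d_1}\alpha=\frac{d^2}{32},\qquad z(A-b)\ge\frac{zd^2}8-C_0 .
\]
Therefore $\dot W\ge zd^2/16-C$ on this interval whenever $-2\le W\le0$. From $\dot\sigma(\xi_1)\ge0$ we get $W(\xi_1)\ge-2$. For large $z_*$, the function $W$ vanishes before $\xi_1+d_1/2<\xi_2$, which is a contradiction. Now $\dot A\le-d$ up to $z_c$, and $A>0$. Hence $z_c<\infty$.

\emph{Step 3: $\dot W(z_c)>0$.} Put $\Gamma=A-b+h_0(\sigma)/z$, so that
\begin{equation}\label{gam}
\dot W=\big(z(1-\sigma^{-1/\alpha})+h_1\big)W+z\Gamma .
\end{equation}
Suppose that $\dot W(z_c)=0$. Then $\Gamma(z_c)=0$. Let $C_1=(C_0+\sup_{(0,2]}|h_0|+1)/d$, and consider the $\xi$-interval of length $C_1/z_c$ that starts at $\log z_c$. As long as $\sigma\le1+2d$, $|A-b|\le d$, and $|W|\le1$, we have $\dot\Gamma=\dot A+O(1/z)\in[-C,-d/2]$. Thus $-C\le z\Gamma<0$ after the initial point. The coefficient of $W$ in \eqref{gam} is at most $3z_c$, and variation of constants gives $-C/z_c\le W<0$. For large $z_*$ the three conditions therefore hold on the whole interval. At its end $A<b-C_0/z_c$ by \eqref{dec}, and \eqref{trap} holds. This contradicts the assumption on $S_0$.
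\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Let $(S_0^*,\infty)$ be the unbounded component of the explosive set. It exists by Lemma~\ref{l1}, and $S_0^*>0$ by Lemma~\ref{l2}. By openness, $S_0^*$ is neither explosive nor trapped. We show that the corresponding solution has the required properties.

\emph{Step 1: $S'\ge0$ for all large $z$.} Suppose first that $S'\le0$ for all large $z$. Since $W=0$ implies $S'>0$, Lemma~\ref{l3} forces $Z>0$ for all large $z$. This means $\sigma<A/b$. By \eqref{o4} and \eqref{bb}, both $A$ and $\sigma$ then tend to zero while $W<0$. So $S_0^*$ would be trapped.

If the claim fails, $S'$ therefore changes sign at arbitrarily large $z$. By \eqref{zer} it has a simple zero $x_1>z_*$ with $Z(x_1)<0$. This zero extends to a continuous function $x_1(S_0)$ with the same properties on some interval $\mathcal I=[S_0^*,S_0^*+\epsilon]$. No value in $\mathcal I$ is trapped.

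Assume that $x_j(S_0)>z_*$ is a zero of $S'$ with $Z<0$ that is continuous on $\mathcal I$. By Lemma~\ref{l3}, the next zero $y_j$ of $W$ is finite and transversal, hence continuous on $\mathcal I$. We have $S'(y_j)>0$. Let $x_{j+1}\le\infty$ be the first zero of $S'$ after $y_j$.

By \eqref{zer}, the set where $x_{j+1}<\infty$ is open in $\mathcal I$, and there $x_{j+1}$ is continuous and $Z(x_{j+1})<0$. This set contains $S_0^*$. Its complement consists of explosive values with $S'>0$ on $[y_j,\infty)$. It is open too, because \eqref{expl} is an open condition that persists. As $\mathcal I$ is connected, $x_{j+1}<\infty$ on all of $\mathcal I$.

By induction, $S'$ has infinitely many zeros for every $S_0\in\mathcal I$, and they tend to infinity by analyticity. This is impossible for an explosive value.

\emph{Step 2: growth of $S$.} Now $a$ and $\Pi$ are bounded, and so is $Y=Z/S$ by \eqref{o3}. As $S_0^*$ is not explosive, $0\le R\le1/2$ for large $z$, and \eqref{ric} gives $R'\ge R/4-1/z$. If $R>4/z$ at some large $z$, then $R$ would grow exponentially. Hence $E$ is bounded. With $\Upsilon=E+Y$ we have
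\begin{equation}\label{o5}
\dot E=z\Upsilon+E(\alpha-a-E),\quad\dot Y=-(n+E)Y-\alpha(1-\alpha)-bE,\quad\dot a=-aE/\alpha .
\end{equation}
Thus $\Upsilon'=\Upsilon+\mathcal P/z$, where $\mathcal P$ is a polynomial in $E,Y,a$. Since $\Upsilon$ is bounded,
\begin{equation}\label{o6}
\Upsilon(z)=-\int_0^\infty\ex^{-l}\,\frac{\mathcal P(z+l)}{z+l}\dd l=O(1/z).
\end{equation}
The second equation in \eqref{o1} can be written as
\begin{equation}\label{o7}
\big(z^{1-\alpha}(K+S')\big)'=z^{-\alpha}\Pi' .
\end{equation}
As $\Pi$ is eventually monotone, $K+S'=O(z^{\alpha-1})$. On the other hand, $b_0K=H+\Upsilon S$. Therefore $H=O(z^{\alpha-1}+S/z)$, that is,
\[
|(z^{-\alpha}S)'|\le Cz^{-2}(1+z^{-\alpha}S).
\]
It follows that $z^{-\alpha}S=c_\infty+O(1/z)$ and $K=O(z^{\alpha-1})$. We have $c_\infty>0$, since $S$ is eventually nondecreasing and cannot tend to zero.

\emph{Step 3: derivatives.} Suppose that $E,Y,a$ have bounded $\xi$-derivatives up to order $j$ for $z\ge1$. By \eqref{o6} the same is true for $z\Upsilon$, and \eqref{o5} yields the order $j+1$. Hence all $\xi$-derivatives of $S$ are $O(z^\alpha)$, and those of $\Pi$ are $O(z^{\alpha-1})$. By \eqref{o7}, those of $K$ are $O(z^{\alpha-1})$. Together with the analyticity at $z=0$, this proves \eqref{bou}.\qed

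\section{Linearized system}\label{lin}

For a function $F$ of $x$ at a time $t<T$, we use the norms
\[
|F|_{m,k}^2=\sum_{j=0}^k\int\vr^{2(j-m)-N}|\nabla^jF|^2\dd x .
\]
Let $a_*=s_*^{-1/\alpha}/\delta$. By \eqref{bou}, $|\nabla^ja_*|\le C_j\vr^{-2-j}$. We consider the system
\begin{equation}\label{li}
\ts_t+\dive\tv=F_1,\qquad\tv_t-\cL\tv+\nabla(a_*\ts)=F_2
\end{equation}
in $\real^N$, and the rescaled unknown
\begin{equation}\label{X}
X(y,\varsigma)=\big(\tau^{-\alpha}\ts,\ \tau^{\frac12-\alpha}\tv\big)(\sqrt\tau\,y,t),\qquad\varsigma=-\log\tau .
\end{equation}
For $e\in[0,1]$ and $\Lambda>1$, we put
\[
\pi_j=\frac{\Lambda\tau+|x|^2}{\vr^2}\,\vr^{2(j-2\alpha-e)-N},\qquad\mathcal E_{e,k}=\sum_{j=0}^k\int\big(\pi_j|\nabla^j\ts|^2+\pi_{j+1}|\nabla^j\tv|^2\big)\dd x .
\]
This functional is equivalent to $|\ts|_{2\alpha+e,k}^2+|\tv|_{2\alpha-1+e,k}^2$.

\begin{lemma}\label{l4}
There is $k_0\ge5$ such that for every $k\ge k_0$ and $e\in[0,1]$ one can find $\Lambda,c,C>0$ for which all smooth, rapidly decreasing solutions of \eqref{li} satisfy
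\begin{multline*}
\ddt\mathcal E_{e,k}+c\big(|\ts|_{2\alpha+1+e,k}^2+|\tv|_{2\alpha+e,k+1}^2\big)\\
\le C\tau^{-1-e}\|X\|_{L^2(B_{\sqrt\Lambda})}^2+2\sum_{j=0}^k\int\pi_j\nabla^jF_1\cdot\nabla^j\ts\dd x+C|F_2|_{2\alpha-2+e,k-1}^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Constants $C_k$ depend on $k$ but not on $\Lambda$. We have $|\nabla\pi_j|\le C_k\pi_j/\vr$ and
\[
\partial_t\pi_j=-(j-2\alpha-e-n+m_\Lambda)\frac{\pi_j}{\vr^2},\qquad m_\Lambda=\frac{(\Lambda-1)|x|^2}{\Lambda\tau+|x|^2}\ge0 .
\]
Put $\mathsf s_j^2=\int\pi_j\vr^{-2}|\nabla^j\ts|^2$ and $\mathsf v_j^2=\int\pi_j|\nabla^j\tv|^2$. Integrating by parts in the last two of the following integrals, we find
\begin{align*}
\Big|\int\pi_j\nabla^j\ts\cdot\nabla^j\dive\tv\Big|&\le\sqrt N\,\mathsf s_j\mathsf v_{j+1},\\
\int\pi_{j+1}\nabla^j\tv\cdot\cL\nabla^j\tv&\le-\nu\mathsf v_{j+1}^2+C_k\mathsf v_j\mathsf v_{j+1},\\
\Big|\int\pi_{j+1}\nabla^j\tv\cdot\nabla^j\nabla(a_*\ts)\Big|&\le\big(\sqrt N\,\mathsf v_{j+1}+C_k\mathsf v_j\big)\Big(C_*\mathsf s_j+C_k\sum_{i<j}\mathsf s_i\Big),
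\end{align*}
where $C_*=\sup\vr^2a_*$. For $F_1=F_2=0$, Young's inequality yields
\[
\ddt\mathcal E_{e,k}+(k-C')\mathsf s_k^2+\nu\mathsf v_{k+1}^2\le\int(C_k-m_\Lambda)\Big(\sum_{j<k}\frac{\pi_j}{\vr^2}|\nabla^j\ts|^2+\sum_{j\le k}\pi_j|\nabla^j\tv|^2\Big)\dd x,
\]
with $C'$ independent of both $k$ and $\Lambda$. We take $k_0\ge C'+1$ and $\Lambda=2C_k+3$. Then $C_k-m_\Lambda\le-1$ for $|x|^2\ge\Lambda\tau$. On the remaining ball we pass to the variable $y$ and interpolate the lower order derivatives between the highest ones and the $L^2$-norm. This proves the claim without sources.

After one integration by parts for $j=k$, the contribution of $F_2$ is bounded by $C|F_2|_{2\alpha-2+e,k-1}|\tv|_{2\alpha+e,k+1}$, and Young's inequality applies again.
\end{proof}

The quantity $\|X\|^2=\tau\mathcal E_{1,k_0}$ is a quadratic form in $X$ that does not depend on $\tau$. Let $\cH$ be the completion of $C_c^\infty$ in this norm. For $F_1=F_2=0$, the system \eqref{li} couples a parabolic equation with an ordinary one. Its coefficients have bounded derivatives on compact time intervals, so it is uniquely solvable in the Schwartz class. It is autonomous in the variables \eqref{X}, and Lemma~\ref{l4} gives
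\[
\frac{\mathrm d}{\mathrm d\varsigma}\|X\|^2\le-\|X\|^2+C\|X\|_{L^2(B_{\sqrt\Lambda})}^2 .
\]
Hence the solution operators extend to a strongly continuous semigroup $\ex^{\varsigma\mathcal A}$ on $\cH$, and
\[
\|\ex^{\varsigma\mathcal A}X\|^2\le\ex^{-\varsigma}\|X\|^2+C\int_0^\varsigma\|\ex^{l\mathcal A}X\|_{L^2(B_{\sqrt\Lambda})}^2\dd l .
\]
By Rellich's theorem and dominated convergence, the last term tends to zero along weakly null sequences. The essential norm of $\ex^{\varsigma\mathcal A}$ is therefore at most $\ex^{-\varsigma/2}$.

For a semigroup with negative essential growth bound, the spectrum of the generator in $\{\operatorname{Re}\ge0\}$ consists of finitely many eigenvalues. The associated spectral projection $P$ has finite rank, and
\begin{equation}\label{dich}
\|\ex^{\varsigma\mathcal A}(1-P)\|\le C\ex^{-\vartheta\varsigma}\qquad\text{for some }\vartheta>0;
\end{equation}
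see \cite[Corollary IV.2.11 and Theorem V.3.1]{en}. We now fix
\[
\ve=\tfrac18\min\{\vartheta,\alpha,\ve_0\},\qquad k=k_0+2 .
\]
The Jordan form provides a scalar product on $P\cH$, with norm $|\cdot|_P$, such that
\begin{equation}\label{jor}
(\mathcal AX,X)_P\ge-\frac\ve4|X|_P^2\qquad\text{for }X\in P\cH .
\end{equation}
By density, there is a finite dimensional space $\mathcal V\subset C_c^\infty$ which $P$ maps isomorphically onto $P\cH$.

\section{Estimates independent of $T$}\label{est}

\subsection{Local solutions}

We fix $q>N+2$ and record the standard local theory in the form that we need.

\begin{proposition}\label{p2}
Add to the equations for $s,v,\theta$ in \eqref{red} sources bounded by $M$ in $L^\infty$. Let $u^0\in W^{2,q}$ and $(s^0,v^0,\theta^0)\in W^{2-2/q,q}$ satisfy the boundary conditions and have norms at most $M$, and let $s^0$ take values in a compact set $\mathcal K\subset(0,s^\sharp)$.
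\begin{itemize}
\item[\rm(i)] There is a unique solution with $(s,v,\theta)\in W_q^{2,1}(\Omega\times(0,T_0))$, and it depends continuously on the data. The time $T_0$, a bound for this norm, and a compact subset of $(0,s^\sharp)$ containing the values of $s$ depend only on $M$ and $\mathcal K$.
\item[\rm(ii)] If the sources vanish on an open set $O\subset\Omega$, then all derivatives of the solution are bounded on $O'\times[0,T_0]$ for $O'\Subset O$, in terms of $M$, $\mathcal K$, and the $C^j(O)$-norms of the data. If there are no sources, and the data are smooth and equal to $U^e$ near $\partial\Omega$, then the solution is smooth up to the boundary.
\end{itemize}
\end{proposition}

\begin{proof}
The principal part consists of three decoupled problems: $\partial_t-\cL$ with a Dirichlet condition, and $\partial_t-D(s^0)\Delta$, $\partial_t-\kappa_1\Delta$ with Neumann conditions. Each has maximal regularity \cite[Theorem 2.1]{dhp}. This means that the $W_q^{2,1}$-norm of the solution is controlled by the $L^q$-norm of the right-hand side and the trace norms of the initial and boundary data.

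Functions in $W_q^{2,1}$ have H\"older continuous gradients, and $u=u^0+\int_0^tv$. Hence all remaining terms, including $(D(s)-D(s^0))\Delta s$ and the boundary terms, are Lipschitz continuous on bounded sets of functions with the given initial value, with a constant that tends to zero with $T_0$. The contraction principle gives (i).

Statement (ii) follows by differentiating, localizing, and repeating the linear estimate. The elastic term is handled by Gronwall's lemma. In the last assertion, compatibility conditions of every order hold because $U^e$ is a stationary solution.
\end{proof}

\subsection{Initial data}

We fix $r>0$ so small that $\overline B_{6r}\subset\Omega$, and that $\vr\le1$ and $s_*\le s^e/2$ for $|x|\le6r$, $\tau\le r^2$. Let $\zeta\in C_c^\infty(B_{4r})$ and $\zeta_0\in C_c^\infty(B_{6r})$ have values in $[0,1]$, with $\zeta=1$ on $B_{3r}$ and $\zeta_0=1$ on $B_{5r}$. For small $T$ and
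\begin{equation}\label{par}
X^0=(X_1^0,X_2^0)\in\mathcal V,\qquad|PX^0|_P\le T^{3\ve/4},
\end{equation}
we solve \eqref{red} with $u^0=0$, $\theta^0=\theta^*$, and
\begin{align*}
s^0&=(1-\zeta_0)s^e+\zeta_0s_*(\cdot,0)+T^\alpha X_1^0(x/\sqrt T),\\
v^0&=\zeta_0v_*(\cdot,0)+T^{\alpha-\frac12}X_2^0(x/\sqrt T).
\end{align*}
The last terms are supported in $B_r$. From now on, constants may depend on $r$, but not on $T$ or $X^0$. We put
\[
\ts=\zeta(s-s_*),\qquad\tv=\zeta(v-v_*),\qquad\tilde\theta=\zeta(\theta-\theta^*),
\]
and define $F_1,F_2$ by \eqref{li}, $X$ by \eqref{X}, and $F_3=\tilde\theta_t-\kappa_1\Delta\tilde\theta$. Let
\[
\mathcal N(t)=|\ts|_{2\alpha+\ve,k}^2+|\tv|_{2\alpha-1+\ve,k}^2+|\tilde\theta|_{3\alpha-2,k}^2+\int_0^t|\tv|_{2\alpha+\ve,k+1}^2\dd t' .
\]
By \eqref{par}, $\mathcal N(0)\le CT^{\ve/2}$. Sobolev's inequality on balls of radius $\vr/2$ gives $|F|\le C\vr^m|F|_{m,2}$. So there is $\eta_0>0$ such that $\mathcal N\le\eta_0$ implies $|\ts|\le s_*/2$. In the rest of this section we work on a time interval, starting at zero, on which the solution exists and
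\begin{equation}\label{boot}
\mathcal N(t)\le\eta_0,\qquad|PX|_P\le\tau^{3\ve/4}.
\end{equation}

\subsection{Estimates away from the singularity}

Let $\zeta_1$ be a smooth function with values in $[0,1]$ that vanishes on $B_r$ and equals one outside $B_{2r}$. Then $U^e+\zeta_1(U-U^e)$ solves \eqref{red} with sources supported in $\overline B_{2r}\setminus B_r$. These sources are bounded by \eqref{boot}, and the initial value is bounded in every $C^j$, uniformly in $T$. For small $T$, Proposition~\ref{p2} bounds $(s,v,\theta)$ in $W_q^{2,1}$ over $\Omega\setminus B_{2r}$ and gives
\begin{equation}\label{out}
|U-U(\cdot,0)|+|\nabla u|\le CT^{1/2}\ \text{ in }\Omega\setminus B_{2r},\qquad|\nabla^jU|+|\nabla^jU_t|\le C_j\ \text{ in }B_{9r/2}\setminus B_{5r/2}.
\end{equation}
In particular, $F_1,F_2,F_3$ and their spatial derivatives are bounded in $B_{4r}\setminus B_{5r/2}$.

\subsection{Estimates for the nonlinear terms}

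Norms are now taken over $B_{4r}$. We write $F\in\cO_j(m)$ if the norm $|F|_{m,j}$, restricted to the ball $\{|x|\le\sqrt\tau\}$ or to any shell $\{l/2\le|x|\le l\}$ with $\sqrt\tau\le l\le4r$, is bounded by a constant. Rescaling these sets to unit size and using that $W^{j,2}$ is an algebra for $j\ge2$, we see that $\cO_j(m)\cO_j(m')\subset\cO_j(m+m')$. Summation over dyadic shells gives
\begin{equation}\label{sum}
|F|_{m',j}^2\le C\tau^{m-m'}\qquad\text{if }F\in\cO_j(m)\text{ and }m'>m .
\end{equation}
By \eqref{bou}, \eqref{boot}, and \eqref{out}, the function $s$ is comparable to $\vr^{2\alpha}$, and
\[
s\in\cO_k(2\alpha),\quad s-s_*\in\cO_k(2\alpha+\ve),\quad v\in\cO_k(2\alpha-1),\quad\theta\in\cO_k(3\alpha-2).
\]
Since $2\alpha/\delta=2-2\alpha>1$, the chain rule, \eqref{sym}, and Taylor's formula imply
\begin{gather*}
D(s)\in\cO_k(\ve_0),\qquad D_1(s)\in\cO_k(-2),\\
f(s)-s_*^{-1/\delta}+a_*(s-s_*)\in\cO_k(2\alpha-2+2\ve).
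\end{gather*}

For the displacement, we integrate the bounds $|\nabla^jv|\le C\vr^{2\alpha-1-j}$, $j\le2$, in time and get
\begin{equation}\label{str}
|u|+|\nabla u|\le CT^\alpha,\qquad|\nabla^2u|\le C\vr^{2\alpha-1}.
\end{equation}
For $3\le j\le k+1$, the weight $\vr^{2(j-2\alpha-\ve)-N}$ decreases in time. By Minkowski's inequality, the corresponding norm of $\nabla^ju$ is at most
\[
\int_0^t|v|_{2\alpha+\ve,k+1}\dd t'\le(T\eta_0)^{1/2}+C\int_0^T\tau^{-\frac{1+\ve}2}\dd\tau\le C .
\]
Hence $\nabla u\in\cO_k(2\alpha-1+\ve)$.

In $B_{3r}$ we have
\begin{align*}
F_1&=\dive(D(s)\nabla s),\\
F_2&=\nabla\big(f(s)-s_*^{-1/\delta}+a_*\ts-\beta_1\theta\big)+\dive(\bA_1\nas u),\\
F_3&=Q(\nas v)+D_1(s)|\nabla s|^2-\beta_2\theta\dive v .
\end{align*}
Collecting the above bounds, we obtain
\begin{equation}\label{F}
F_1\in\cO_{k-2}(2\alpha-2+2\ve),\quad F_2\in\cO_{k-1}(2\alpha-3+2\ve),\quad F_3\in\cO_{k-1}(4\alpha-4).
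\end{equation}

\subsection{Estimate for the temperature}

We use the weights $\hat\pi_j=(\Lambda'\tau+|x|^2)^{e_j}$ with $e_j=j+2-3\alpha-n$. All the exponents $e_j$ are positive by \eqref{ran}. Testing the equation for $\nabla^j\tilde\theta$ by $\hat\pi_j\nabla^j\tilde\theta$ gives
\[
\ddt\int\hat\pi_j|\nabla^j\tilde\theta|^2+(e_j\Lambda'-4\kappa_1e_j^2)\int\hat\pi_{j-1}|\nabla^j\tilde\theta|^2+\kappa_1\int\hat\pi_j|\nabla^{j+1}\tilde\theta|^2\le2\int\hat\pi_j\nabla^jF_3\cdot\nabla^j\tilde\theta .
\]
We take $\Lambda'>4\kappa_1e_k$, sum over $j\le k$, and integrate by parts once on the right for $j=k$. By Young's inequality, \eqref{sum}, and \eqref{F},
\begin{equation}\label{tem}
|\tilde\theta|_{3\alpha-2,k}^2\le C\int_0^t|F_3|_{3\alpha-3,k-1}^2\dd t'\le C\int_0^T\tau^{\alpha-1}\dd\tau\le CT^\alpha .
\end{equation}

\subsection{Lower order estimate}

The function $X$ is smooth with compact support in $y$, and it solves $X_\varsigma=\mathcal AX+\mathcal F$. By \eqref{sum} and \eqref{F},
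\[
\|\mathcal F\|\le C\tau^{3/2}\big(|F_1|_{2\alpha+1,k_0}+|F_2|_{2\alpha,k_0}\big)\le C\tau^\ve .
\]
Duhamel's formula, \eqref{dich}, and \eqref{par} give $\|(1-P)X\|\le C\tau^{3\ve/4}$. Together with \eqref{boot}, this yields
\begin{equation}\label{low}
\|X\|\le C\tau^{3\ve/4}.
\end{equation}
Moreover, \eqref{jor} implies for small $T$ that
\begin{equation}\label{exit}
\frac{\mathrm d}{\mathrm d\varsigma}\big(\tau^{-3\ve/4}|PX|_P\big)\ge\frac\ve2-C\tau^{\ve/4}>0\qquad\text{whenever }|PX|_P=\tau^{3\ve/4}.
\end{equation}

\subsection{Higher order estimate}\label{high}

We apply Lemma~\ref{l4} with $e=\ve$. The bound \eqref{F} for $F_1$ loses two derivatives, so we use the sign of the Darcy term instead. For a multi-index $\mathbf j$ of length $j\le k$, we write in $B_{3r}$
\begin{equation}\label{com}
\partial^{\mathbf j}(D(s)\nabla s)=D(s)\big(\nabla\partial^{\mathbf j}\ts+R_{\mathbf j}\big).
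\end{equation}
The remainder $R_{\mathbf j}$ is the sum of $\nabla\partial^{\mathbf j}s_*$ and of products
\[
\frac{D^{(i)}(s)}{D(s)}\,\nabla^{j_0}s\cdots\nabla^{j_i}s,\qquad i\ge1,\quad j_0,\dots,j_i\ge1,\quad j_0+\dots+j_i=j+1 .
\]
No factor has order above $k$, and at most one has order above $k-2$. By \eqref{sym}, we get $R_{\mathbf j}\in\cO_0(2\alpha-j-1)$.

We integrate by parts over $B_{3r}$. The boundary term and the integral over $B_{4r}\setminus B_{3r}$ are bounded by \eqref{out}. Young's inequality gives
\begin{multline*}
\int\pi_j\,\partial^{\mathbf j}F_1\,\partial^{\mathbf j}\ts\dd x+\frac12\int_{B_{3r}}\pi_jD(s)|\nabla\partial^{\mathbf j}\ts|^2\dd x\\
\le C+C\int_{B_{3r}}\pi_jD(s)\big(|R_{\mathbf j}|^2+\vr^{-2}|\partial^{\mathbf j}\ts|^2\big)\dd x\le C\tau^{\ve-1},
\end{multline*}
because $D(s)\le C\vr^{4\ve}$, so that the shell of radius $l$ contributes at most $Cl^{2\ve-2}$. By \eqref{sum} and \eqref{F}, we also have $|F_2|_{2\alpha-2+\ve,k-1}^2\le C\tau^{\ve-1}$. Lemma~\ref{l4} and \eqref{low} now yield
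\[
\ddt\mathcal E_{\ve,k}+c|\tv|_{2\alpha+\ve,k+1}^2\le C\tau^{\ve/2-1}.
\]
Integrating in time and adding \eqref{tem}, we conclude that \eqref{boot} implies
\begin{equation}\label{imp}
\mathcal N(t)\le CT^{\ve/2}.
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{pro}

\subsection{Choice of the data}\label{cho}

Let $T$ be so small that \eqref{imp} gives $\mathcal N\le\eta_0/2$. For $X^0$ as in \eqref{par}, let $t_1(X^0)\le T$ be the supremum of the times up to which the solution exists and satisfies \eqref{boot}. Suppose that $t_1<T$ for every $X^0$.

The estimates of Section~\ref{est} control the norms required in Proposition~\ref{p2} and keep $s$ in a compact subset of $(0,s^\sharp)$ up to $t_1$. So the solution extends beyond $t_1$. By \eqref{imp}, the second inequality in \eqref{boot} is an equality at $t_1$. By \eqref{exit}, it is strict before $t_1$ and fails immediately afterwards. Hence $t_1$ depends continuously on $X^0$, and $t_1=0$ if equality holds in \eqref{par}. The map
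\[
T^{-3\ve/4}PX^0\longmapsto\big(\tau^{-3\ve/4}PX\big)\big|_{t=t_1}
\]
is thus a retraction of the closed unit ball of $P\cH$ onto its boundary. No such map exists. For some $X^0$, the solution therefore exists on $[0,T)$ and satisfies \eqref{imp} there.

\subsection{Properties of the solution}

The maximum principle gives $\theta>0$. In $B_{3r}$ we have $s_*/2\le s\le3s_*/2$. This proves the estimate for $p$ in (2), since $2\alpha/\delta=2/(1+\delta)$. It also shows that $p\le p^*$ and $1+|p|\ge c\vr^{2\alpha-2}$ in $B_{3r}$. From \eqref{out}, \eqref{str}, and \eqref{tem} we infer that, uniformly in $\Omega\times[0,T)$ as $T\to0$,
\begin{equation}\label{sma}
p\le p^*+o(1),\qquad|\nabla u|=o(1),\qquad|\theta-\theta^*|=o(1)(1+|p|).
\end{equation}
Since $\Phi'\ge\vp^\flat$, Hypothesis \ref{h1}\,(v) gives $\cG(p,0,\theta^*)\le-2c(1+|p|)$ in this range of $p$. Consequently, for small $T$,
\begin{equation}\label{neg}
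\cG(p,\dive u,\theta)\le-c(1+|p|).
\end{equation}
As $\partial I(0)=(-\infty,0]$, the function $\chi\equiv0$ solves \eqref{e3}. This proves (1). In $B_{6r}$, both $|v^0|^2$ and $|V(p^0)-V(p^*)|$ are bounded by $C|x|^{4\alpha-2}$, with $C$ independent of $r$ when $T$ is small. So the requirements on the data hold for small $r$.

We have $|\tv|+\vr|\nabla\tv|\le C\vr^{2\alpha-1+\ve}$ and $nK(0)=H(0)=\alpha S_0^*>0$. This gives the lower bound for the velocity, because $1-2\alpha=(1-\delta)/(1+\delta)$. It also gives $\dive v\ge c\tau^{\alpha-1}$ for $|x|\le c\sqrt\tau$ and small $\tau$. In this region
\[
\theta_t-\kappa_1\Delta\theta\ge c\tau^{2\alpha-2}-C\tau^{\frac52\alpha-2}\ge\frac c2\tau^{2\alpha-2}.
\]
On the cylinder $B_{c\sqrt\tau}\times(t-\tau,t)$ we compare $\theta$ with the solution that has a constant source of this size and vanishes on the parabolic boundary. We obtain $\theta(0,t)\ge c\tau^{2\alpha-1}$. This proves (2) in case (a).

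\subsection{Blow-up on a circle}\label{cir}

In case (b) we take axisymmetric data without swirl. The problem is invariant under rotations about the axis and reflections in the planes containing it, so uniqueness preserves this symmetry. Let $x\in\real^2$ be coordinates in a meridian half-plane, centered on $\cC$, and let $\mathsf r=\mathsf r_0+x_1$ be the distance to the axis. We take $6r<\mathsf r_0$.

We use Sections~\ref{sel} and \ref{lin} with $N=2$, which requires only $\delta<1/2$. Proposition~\ref{p2} is applied in $\Omega\subset\real^3$, where the discs $B_r$ correspond to solid tori. Near $\cC$, the system is the planar system \eqref{red} with the following additional terms.
\begin{itemize}
\item The equation for $v$ contains linear expressions in $v,\nabla v,u,\nabla u$ with smooth coefficients. They belong to $\cO_{k-1}(2\alpha-2)$.
\item The equation for $\theta$ contains smooth multiples of $\partial_1\theta$, $v_1\nabla v$, $v_1^2$, and $\theta v_1$. They belong to $\cO_{k-1}(3\alpha-3)$.
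\item The equation for $s$ contains $-v_1/\mathsf r\in\cO_k(2\alpha-1)$ and $D(s)\partial_1s/\mathsf r\in\cO_{k-1}(2\alpha-1)$.
\end{itemize}
Thus \eqref{F} remains valid. It remains to insert the last two terms into the estimate of Subsection~\ref{high}. The first contributes at most $C|v|_{2\alpha-1+\ve,k}|\ts|_{2\alpha+1+\ve,k}$, which the dissipation in Lemma~\ref{l4} absorbs up to $C\tau^{-\ve}$. By \eqref{com}, the derivative $\partial^{\mathbf j}$ of the second equals $D(s)(\partial_1\partial^{\mathbf j}\ts/\mathsf r+R'_{\mathbf j})$ with $R'_{\mathbf j}\in\cO_0(2\alpha-j-1)$. It is covered by the same use of Young's inequality as the Darcy term. So \eqref{imp} holds, and the two preceding subsections apply without change.

\subsection{Nonexistence of weak solutions with bounded pressure}\label{weak}

We use a relative energy, in the manner of \cite{daf,fn}. Let $(\bar p,\bar u,0,\bar\theta)$ be the smooth solution, and suppose that $(p,u,\chi,\theta)$ is a weak solution with bounded pressure and the same data. We work on $[0,T']$ with $T'<T$, and constants may now depend on $T'$ and on both solutions. Differences carry a hat, as in $\hat p=p-\bar p$, and $\hat w=\dive\hat u$. We put
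\begin{gather*}
\mathcal R=\int_{\bar p}^p\vp'(l)(l-\bar p)\dd l,\qquad\Psi=\hat\theta-\bar\theta\log\frac\theta{\bar\theta},\qquad\varpi=\frac{\hat\theta}\theta,\\
\cU_1=\frac{\rho_M}2|\hat u_t|^2+\frac12\bA\nas\hat u:\nas\hat u+\rho_\chi\Big(\mathcal R+\frac\lambda2\hat w^2\Big),\qquad\cU=\cU_1+c_0\Psi+\chi .
\end{gather*}
Since $p$ is bounded, $\theta$ is bounded away from zero, and $\bar p$ stays in a compact subset of $(-\infty,p^\sharp)$, we have
\begin{gather}
\theta(\hat p^2+\chi^2+\varpi^2)+\hat w^2\le C\cU,\label{w1}\\
(\vp(p)-\vp(\bar p))_t\,\hat p=\mathcal R_t+O(\hat p^2),\qquad\varpi\hat\theta_t=\Psi_t+O(\Psi),\qquad-\nabla\varpi\cdot\nabla\hat\theta\le C\varpi^2.\notag
\end{gather}
The inclusion \eqref{e3} implies $\gamma(\theta)\chi_t^2=\chi_t\cG$, and hence
\begin{equation}\label{w2}
\gamma(\theta)\chi_t^2-\frac L{\theta_c}\theta\chi_t=-(1-\rho^*)\frac\lambda2\chi_t\hat w^2+O\big(|\chi_t|(1+|\hat w|)\big).
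\end{equation}

We test the differences of \eqref{e1}, \eqref{e2}, and \eqref{e4} by $\hat p$, $\hat u_t$, and $\varpi$, respectively. The function $\varpi$ is bounded and belongs to $L^2(0,T';W^{1,2})$, and the chain rule in time is justified by Steklov averaging. The boundary terms have the favorable sign. With
\begin{align*}
\mathcal D&=\bB\nas\hat u_t:\nas\hat u_t+\frac{\mu(p)}{\rho_L}|\nabla\hat p|^2-(1-\rho^*)\frac\lambda2\chi_t\hat w^2,\\
\mathcal M&=\cU+|\chi_t|(1+|\hat w|)+(|\hat p|+\chi+|\varpi|)\big(|\nas\hat u_t|+|\nabla\hat p|\big),
\end{align*}
we obtain
\begin{align}
\ddt\io\cU_1\dd x+\io\mathcal D\dd x&\le\io\big(\beta\hat\theta\hat w_t+C\mathcal M\big)\dd x,\label{w3}\\
\ddt\io c_0\Psi\dd x-\io\varpi\mathcal D\dd x&\le\io\big(-\beta\hat\theta\hat w_t+C\mathcal M\big)\dd x.\notag
\end{align}
In the sum, the terms with $\beta$ cancel, and $\mathcal D$ carries the factor $1-\varpi=\bar\theta/\theta$. By \eqref{w2} and the lower bound for $\gamma$,
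\[
\frac{\bar\theta}\theta\,\mathcal D\ge\frac c\theta\big(|\nas\hat u_t|^2+|\nabla\hat p|^2\big)+c\chi_t^2-C|\chi_t|(1+|\hat w|).
\]
Young's inequality and \eqref{w1} lead to
\begin{equation}\label{w4}
\io\cU(t)\dd x\le C\int_0^t\!\io(\cU+|\chi_t|)\dd x\dd t' .
\end{equation}
Since $\chi\ge0=\chi^0$, we have $\int_0^t|\chi_t|\le2\int_0^t(\chi_t)^+$. By \eqref{neg},
\[
(\chi_t)^+\le C\,\cG(p,\dive u,\theta)^+\le C\big(-c+C(|\hat p|+|\hat w|+|\hat\theta|)\big)^+\le C\cU .
\]
Gronwall's lemma gives $\cU=0$. Thus $p=\bar p$ on $(0,T')$ for every $T'<T$, and $p$ is not bounded. This contradiction proves (3) and completes the proof of Theorem~\ref{t1}.\qed

\subsection{Proof of Corollary \ref{c1}}

For $\chi\equiv1$ and $\beta=0$, the equations \eqref{e1}--\eqref{e2} do not contain $\theta$. Written for $(-p,-u)$, they are the equations for $\chi\equiv0$ with $\rho^*$ replaced by $1$, with outer pressure $-p^*$, and with the laws $1-\vp(-p)$ and $\mu(-p)$. These laws satisfy Hypothesis \ref{h1}\,(iii), (iv). Up to \eqref{sma}, our construction uses neither (v) nor $\rho^*<1$. We carry it out with any constant conductivity and discard the temperature. This gives a smooth solution $(\bar p,\bar u)$ of \eqref{e1}--\eqref{e2} on $[0,T)$ with $\chi\equiv1$ and $\sup\bar p=\infty$. By \eqref{sma}, we may assume that $\bar p\ge p^*/2$ and that $\nabla\bar u$ is small. Then $\cG(\bar p,\dive\bar u,\theta_c)\ge c>0$.

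Let $(p,u,\chi,\theta)$ be a weak solution with bounded pressure, and put
\[
\cU=\cU_1+\big((\theta_c-\theta)^+\big)^2+1-\chi .
\]
The inequality \eqref{w3} holds with $1-\chi$ in place of $\chi$ and without $\varpi$ in $\mathcal M$. As $\lambda=0$, we have $|\chi_t|\le C(1+|\hat w|)$, and thus $|\chi_t\hat w|\le|\chi_t|+C\hat w^2$. Testing \eqref{e4} by $-(\theta_c-\theta)^+$ gives, for any $\kappa$,
\[
\ddt\io\big((\theta_c-\theta)^+\big)^2\dd x\le C\io|\chi_t|\dd x .
\]
So \eqref{w4} holds again. Finally, $\int_0^t|\chi_t|\le2\int_0^t(\chi_t)^-$, and
\[
(\chi_t)^-\le C\big(-c+C(|\hat p|+|\hat w|+(\theta_c-\theta)^+)\big)^+\le C\cU .
\]
Hence $p=\bar p$, which contradicts the boundedness of $p$.\qed

{\small
\begin{thebibliography}{99}

\bibitem{ak} B. Albers and P. Krej\v c\'\i: Unsaturated porous media flow with thermomechanical interaction. \emph{Math. Meth. Appl. Sci.} {\bf 39} (2016), 2220--2238.

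\bibitem{ben} M. Bene\v s: Global weak solutions to degenerate coupled transport processes in partially saturated deformable elastic-inelastic porous media. \emph{Electron. J. Differential Equations} {\bf 2020} (2020), No.~63, 1--26.

\bibitem{bpy} J.~W. Both, I.~S. Pop, and I. Yotov: Global existence of a weak solution to unsaturated poroelasticity. arXiv:1909.06679.

\bibitem{bk} J. Bricmont and A. Kupiainen: Universality in blow-up for nonlinear heat equations. \emph{Nonlinearity} {\bf 7} (1994), 539--575.

\bibitem{bc} R.~H. Brooks and A.~T. Corey: \emph{Hydraulic Properties of Porous Media}. Hydrology Papers 3, Colorado State University, 1964.

\bibitem{bcg} T. Buckmaster, G. Cao-Labora, and J. G\'omez-Serrano: Smooth imploding solutions for 3D compressible fluids. arXiv:2208.09445.

\bibitem{clz} G.-Q.~G. Chen, L. Liu, and S. Zhu: Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations. arXiv:2603.10141.

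\bibitem{daf} C.~M. Dafermos: The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} {\bf 70} (1979), 167--179.

\bibitem{dhp} R. Denk, M. Hieber, and J. Pr\"uss: Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.} {\bf 257} (2007), 193--224.

\bibitem{dgkz} B. Detmann, C. Gavioli, P. Krej\v c\'\i, and Y. Zhang: Analytic description of the moving moisture front in soils. arXiv:2601.13833.

\bibitem{dkr} B. Detmann, P. Krej\v c\'\i, and E. Rocca: Solvability of an unsaturated porous media flow problem with thermomechanical interaction. \emph{SIAM J. Math. Anal.} {\bf 48} (2016), 4175--4201.

\bibitem{en} K.-J. Engel and R. Nagel: \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, New York, 2000.

\bibitem{fn} E. Feireisl and A. Novotn\'y: Weak-strong uniqueness property for the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} {\bf 204} (2012), 683--706.

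\bibitem{gk} C. Gavioli and P. Krej\v c\'\i: Phase transitions in porous media. arXiv:2111.04562.

\bibitem{vg} M.~Th. van Genuchten: A closed-form equation for predicting the hydraulic conductivity of unsaturated soils. \emph{Soil Sci. Soc. Am. J.} {\bf 44} (1980), 892--898.

\bibitem{iksy} K. Iwasaki, H. Kimura, S. Shimomura, and M. Yoshida: \emph{From Gauss to Painlev\'e}. Vieweg, Braunschweig, 1991.

\bibitem{krs} P. Krej\v c\'\i, E. Rocca, and J. Sprekels: Unsaturated deformable porous media flow with phase transition. arXiv:1703.08021.

\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel: On the implosion of a compressible fluid I, II. \emph{Ann. of Math.} {\bf 196} (2022), 567--778 and 779--889.

\bibitem{mz} F. Merle and H. Zaag: Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.} {\bf 86} (1997), 143--195.

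\bibitem{rbs} W.~J. Rawls, D.~L. Brakensiek, and K.~E. Saxton: Estimation of soil water properties. \emph{Trans. ASAE} {\bf 25} (1982), 1316--1320.

\bibitem{win} M. Winkler: Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity. arXiv:2602.03997.

\end{thebibliography}
}
\end{document}
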